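\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Conv}{\operatorname{Conv}}

\begin{document}

\title[Embedded ancient solutions spanning a halfspace or a slab]{Compact embedded ancient solutions spanning a halfspace or a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every dimension, compact embedded ancient solutions to the Mean Curvature Flow which span a halfspace, and nonconvex ones which span a slab. In the plane their time slices are dense among all smooth Jordan curves in the region spanned.
\end{abstract}

\maketitle

\section{Introduction}
A family of hypersurfaces $M_t\subset\R^{n+1}$ solves the Mean Curvature Flow (MCF) if its normal velocity is its mean curvature vector. For $n=1$ this is the Curve Shortening Flow (CSF). We study solutions which are compact, embedded and ancient, that is, defined for all sufficiently negative times.

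In the plane, the convex solutions of this kind are the shrinking circles and the Angenent ovals \cite{DHS}. Angenent and You \cite{AY} obtained many more ancient solutions by gluing Grim Reapers, but their compact nonconvex examples have self-intersections. Compact embedded nonconvex examples, asymptotic to the Yin-Yang spiral, were found by Zhang, Olson, Khan and Angenent \cite{ZOKA} and by Charyyev \cite{Ch}. In the other direction, Choi, Seo, Su and Zhao \cite{CSSZ} recently proved that a compact embedded ancient CSF of finite entropy is convex.

We say that an ancient solution \emph{spans} the set $\bigcup_t\Conv(M_t)$, where $\Conv$ denotes the convex hull. By a theorem of Chini and M{\o}ller \cite{CM}, a compact ancient solution spans
\begin{itemize}
\item a slab,
\item a halfspace, or
\item all of $\R^{n+1}$.
\end{itemize}
The Angenent oval and the ancient pancake \cite{BLT} span a slab, and Wang \cite{W} showed that no convex solution spans a halfspace. Ma \cite{Ma} constructed compact \emph{immersed} solutions to the CSF spanning a halfplane. He asked whether an embedded one exists, and whether the Angenent oval is the only compact embedded solution in a slab. For $n\ge3$, Mramor and Yudowitz \cite{MY} found a nonconvex embedded solution in a slab by joining two pancakes with a neck. They conjectured that in these dimensions a half-infinite stack of pancakes gives a solution spanning a halfspace.

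We answer both of Ma's questions, in all dimensions, as a consequence of a density theorem. Write points of $\R^{n+1}$ as $(x,y)\in\R^n\times\R$. Throughout,
\[
D=\R^n\times J,\qquad J\subset\R\text{ a nonempty open interval},
\]
so that $D$ is a slab, a halfspace or the whole space. For $n=1$ let $\mathcal S$ be the set of \emph{all} smooth Jordan curves. For $n\ge2$ let $\mathcal S$ be the set of smooth closed hypersurfaces $\{|x|=u(y),\ a\le y\le b\}$ whose \emph{profile} $u$ is smooth and positive on $(a,b)$ and vanishes at $a$ and $b$.

\begin{thm}\label{main}
Let $n\ge1$, let $M\in\mathcal S$ be contained in $D$, and let $\mathcal U$ be a $C^\infty$ neighborhood of $M$. There is a smooth ancient solution $\{M_t\}_{t\le0}$ to the MCF, consisting of embedded spheres, such that
\[
M_0\in\mathcal U\qquad\text{and}\qquad\bigcup_{t\le0}\Conv(M_t)=D.
\]
\end{thm}

\begin{cor}\label{cor}
For every $n\ge1$ the following hold.
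\begin{enumerate}
\item There are infinitely many compact embedded ancient solutions in $\R^{n+1}$, distinct up to isometries, parabolic rescalings and time translations, which span a halfspace and shrink to a round point.
\item There are nonconvex compact embedded ancient solutions which span a slab.
\end{enumerate}
\end{cor}

For curves there is no hypothesis on $M$. Thus, in contrast with the finite entropy case, being ancient and confined to a slab imposes no closed condition on a time slice. For $n\ge2$ our solutions are rotationally symmetric, and we do not know whether density holds without symmetry. Corollary \ref{cor}(1) gives the existence of halfspace solutions conjectured in \cite{MY}, also for $n=2$. Our solutions are built from stacks of pancakes, but we do not claim that they are asymptotic to one fixed half-infinite stack.

Let us describe the proof. We show that the flow can be solved backwards \emph{approximately} for one unit of time, inside $D$ and with as large a convex hull as we like. Iterating with rapidly decreasing errors gives the ancient solution. (A scheme of successive corrections in the distant past is also used in \cite{Ma}.) For a graph $x=f(y)$ the backward step works as follows. Add $\frac\pi2 j\cos jy$ to $f$, with $j$ large. Each half-wave has area $\pi$ and loses area at a rate close to $\pi$, and there is almost no net transport of area along the graph. So after one unit of time all the waves disappear together, and $f$ reappears almost unchanged. This is related to the delayed regularity of Sobnack and Topping \cite{ST}, and like them we work with the area function of the graph.

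The main difficulty is that a Jordan curve may spiral, so that it is far from being graphical. We therefore replace the horizontal lines by a foliation whose leaves themselves move by the CSF. (Such foliations were used by Lauer \cite{L} for a different purpose.) The backward step can then be applied to all the leaves of a transversal foliation at once, and finitely many repetitions reach a foliation adapted to the given curve. For $n\ge2$ we instead slice $M$ into thin pancakes and join them by necks which all open at the last moment. Tuning a neck between pinching and opening is an idea used in \cite{AAG,CS,MY}; here arbitrarily many necks must be tuned simultaneously.

Section \ref{sec:bands} introduces the moving foliations, and Section \ref{sec:est} contains the estimates for oscillating graphs. The backward step is carried out for curves in Section \ref{sec:curves} and for $n\ge2$ in Section \ref{sec:stack}. Theorem \ref{main} is proved in Section \ref{sec:proof}.

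\section{Bands of compact solutions $\mathcal A(t)$}\label{sec:bands}
In Sections \ref{sec:bands}--\ref{sec:curves} we take $n=1$. Recall that the CSF of a smooth Jordan curve is smooth and embedded until the enclosed area, which decreases at the rate $2\pi$, reaches zero \cite{GH,Gr}. The number of intersections of two solutions does not increase, and it drops at each tangency \cite{A91}.

We say that two Jordan curves \emph{cross} if they meet in exactly two points, transversally. Their complement then has three bounded components, the \emph{bigons}: the points inside both curves, inside only the first, and inside only the second.

\begin{lem}\label{bigon}
Consider two solutions to the CSF which cross initially. While both exist, they cross until one of these three sets has zero area, and they are disjoint afterwards. While they cross, a bigon with interior angles $\beta_1,\beta_2$ loses area at the rate $\beta_1+\beta_2<2\pi$.
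\end{lem}

\begin{proof}
After the first tangency the curves have at most one common point. A single common point would again be a tangency, so they are disjoint. One of the three sets is then empty, and by continuity it had zero area at the time of the tangency. The rate follows from the Gauss--Bonnet formula.
\end{proof}

\begin{dfn}
A \emph{band} is a smooth family $\{\sigma^z_t: z\in I,\ -1\le t\le1\}$ of solutions to the CSF in $D$, the \emph{leaves}, which at each time foliate a closed annulus $\mathcal A(t)$. Here $I$ is a compact interval, and the \emph{level} $z$ is the area enclosed by $\sigma^z_0$. The \emph{size} of the band is $\min I$.
\end{dfn}

A closed annulus in $D$ foliated by Jordan curves, each enclosing area greater than $4\pi$, generates a band when taken as initial data at $t=-1$. Indeed, the leaves stay disjoint and stay in the convex set $D$, and the normal variation between leaves solves $\varphi_t=\varphi_{ss}+\kappa^2\varphi$, so it stays positive.

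\begin{lem}\label{coord}
Every band has area preserving coordinates $X_t:(\R/\mathbb Z)\times I\to\mathcal A(t)$, smooth in $(\xi,z,t)$, in which $\sigma_t^z$ is the circle of level $z$, with the following property. If a solution to the CSF is locally a graph $\xi=u(z,t)$, then
\begin{equation}\label{eq}
u_t=\partial_z\alpha,\qquad \alpha=\arctan(p\,u_z+q).
\end{equation}
Here $p>0$ and $q$ are smooth functions of $(\xi,z,t)$, evaluated at $\xi=u$, and $\frac\pi2-\alpha$ is the angle from $\partial_\xi X_t$ to the tangent of the graph, oriented by increasing $z$.
\end{lem}

\begin{proof}
Since $z$ measures area, we can choose $X_0$ to preserve area and orientation. Let $\Theta$ be the direction angle of the leaves, oriented by increasing $\xi$, and let $V=(\nabla\Theta)^\perp$, where $\perp$ is rotation by $\pi/2$. This is a well defined divergence free vector field on $\mathcal A(t)$. Along any curve with unit tangent $e$ we have $\langle V,e^\perp\rangle=\partial_s\Theta$. On a leaf this is the curvature, so the flow of $V$ carries $\sigma^z_0$ to $\sigma^z_t$. Let $X_t$ be $X_0$ composed with this flow.

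A solution with tangent angle $\theta$ has normal velocity $\partial_s(\theta-\Theta)$ relative to $V$. The graph has tangent $v=X_z+u_zX_\xi$, and $\det(X_\xi,v)=1$, so the same relative velocity equals $-u_t/|v|$. Hence $u_t=-\partial_z(\theta-\Theta)$. Finally $\cot(\theta-\Theta)=\langle v,X_\xi\rangle=|X_\xi|^2u_z+\langle X_\xi,X_z\rangle$.
\end{proof}

We always lift graphs to real valued functions. Note that $p$, $1/p$, $q$ and their derivatives are bounded, however large $u$ is.

Given a compact interval $I'$ in the interior of $I$, fix a cutoff function $\chi$ supported in the interior of $I$ with $\chi=1$ on $I'$. The \emph{twist} $\tau_j$ is the diffeomorphism of the plane which is the identity outside $\mathcal A(-1)$ and is given in the coordinates $X_{-1}$ by
\[
\tau_j(\xi,z)=\big(\xi+\tfrac\pi2 j\chi(z)\cos jz,\ z\big).
\]
It preserves area and maps every leaf to itself.

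\section{$C^1$-estimates inside a band}\label{sec:est}
Fix a band, an interval $I'$ as above and a smooth function $f$ on $I'$. We consider solutions of \eqref{eq} with
\begin{equation}\label{init}
u(z,-1)=f(z)+\tfrac\pi2 j\cos jz .
\end{equation}
Constants in this section depend on $f$ only through a bound for $\|f\|_{C^2}$, and never on $j$. Define
\[
W(z,t)=\tfrac\pi2\sin jz+\int_{-1}^t\alpha(z,s)\,ds .
\]
Then
\begin{equation}\label{W}
W_z=u-f,\qquad W_t=\arctan\big(p\,(f'+W_{zz})+q\big),\qquad |W_t|<\tfrac\pi2 .
\end{equation}
We call $z$ a \emph{low level} if $\sin jz=-1$.

\begin{lem}\label{freeze}
Let $u$ solve \eqref{eq}, \eqref{init} on $[z_1,z_2]\times[-1,t_1]$, where $[z_1,z_2]\subset I'$. For $z_1+2\pi/j\le z\le z_2-2\pi/j$ we have
\[
|W(z,t)|\le\tfrac\pi2|t|+C/j .
\]
If in addition $z$ is a low level and $t\le0$, then $\big|W(z,t)+\frac\pi2|t|\big|\le C/j$. The constant $C$ is independent of $z_1,z_2,t_1$.
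\end{lem}

\begin{proof}
Suppose first that $t\le0$. At a low level, $|W_t|<\pi/2$ gives $W\le-\frac\pi2|t|$. Between consecutive low levels $z'<z''$ compare $W$ with
\[
\overline W=\tfrac\pi2|t|+\frac{C_1}{j}(t+2)+j(z-z')(z''-z).
\]
We have $W<\overline W$ on the parabolic boundary. At a first point of contact $W_{zz}\le-2j$, so \eqref{W} gives $W_t\le-\frac\pi2+C_0/j$, whereas $W_t\ge\overline W_t=-\frac\pi2+C_1/j$. This is impossible if $C_1>C_0$. Hence $W\le\overline W\le\frac\pi2|t|+C/j$. The lower bound is proved in the same way between levels where $\sin jz=1$, and the statement at low levels follows. For $t>0$ use $|W_t|<\pi/2$ again.
\end{proof}

To pass from $W$ to its derivatives we use the two-point method of Kruzhkov; see \cite{AC}.

\begin{lem}\label{twopoint}
Given $L\ge1$ and $d>0$ there is $m_0>0$ with the following property. Let $w$ be smooth on $[z_0-d,z_0+d]\times[t_0,t_1]$, and suppose that wherever $|w_z|\le1$,
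\begin{equation}\label{structure}
w_{zz}\le-L\ \Rightarrow\ w_t\le-1,\qquad w_{zz}\ge L\ \Rightarrow\ w_t\ge1 .
\end{equation}
If $|w|\le m\le m_0$ everywhere and $|w(\cdot,t_0)|\le(t_1-t_0)/2$, then $|w_z(z_0,t_1)|\le3\sqrt{Lm}$.
\end{lem}

\begin{proof}
Put $h_0=\sqrt{2m/L}$, which we may assume is at most $d/2$. For $|z-z_0|\le d/2$ and $h=z-z'\in[0,h_0]$ let
\[
Z=w(z,t)-w(z',t)-(t_1-t)-L(2h_0h-h^2)-8md^{-2}(z-z_0)^2 .
\]
Then $Z\le0$ when $t=t_0$, $h=0$, $h=h_0$ or $|z-z_0|=d/2$. At a positive maximum, if $m_0$ is small, the first order conditions give $|w_z|\le1$ at $z$ and at $z'$. The second order conditions give $w_{zz}(z,t)\le-2L+16m/d^2\le-L$ and $w_{zz}(z',t)\ge2L$. By \eqref{structure}, $Z_t\le-1$ there, a contradiction. So $Z\le0$. Taking $z=z_0$, $t=t_1$ and $h\to0$ gives $w_z(z_0,t_1)\le2Lh_0\le3\sqrt{Lm}$. The same applies to $-w$.
\end{proof}

\begin{prop}\label{C1}
Let $I_1\subset I'$ be a compact interval, let $I_2$ be a compact interval in its interior, and let $\delta>0$. If $t_1>0$ is sufficiently small and $j$ is sufficiently large depending on $t_1$, then every solution of \eqref{eq}, \eqref{init} on $I_1\times[-1,t_1]$ satisfies
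\[
\|u(\cdot,t_1)-f\|_{C^1(I_2)}<\delta .
\]
\end{prop}

\begin{proof}
By \eqref{eq} and \eqref{W}, both $W$ and $u-f$ satisfy \eqref{structure} with a fixed $L$. Let $t_0=2C/j$, with $C$ as in Lemma \ref{freeze}. For $t\in[t_0,t_1]$ apply Lemma \ref{twopoint} to $W$ on the time interval $[0,t]$, with $m=3t$. This gives $|u-f|\le C'\sqrt t$ at time $t$ on a fixed neighborhood of $I_2$. For large $j$ we have $C'\sqrt{t_0}\le(t_1-t_0)/2$. So Lemma \ref{twopoint} also applies to $u-f$ on $[t_0,t_1]$, with $m=C'\sqrt{t_1}$, and gives $|u_z(\cdot,t_1)-f'|\le C''t_1^{1/4}$ on $I_2$.
\end{proof}

\section{Backward approximation of Jordan curves}\label{sec:curves}
Let $\gamma\subset D$ be a smooth Jordan curve. Choose a closed rectangle $Q\subset D$, with sides parallel to the axes and symmetric about the $y$-axis, containing $\gamma$ in its interior. By the smooth Schoenflies and isotopy extension theorems, there is an isotopy $\Psi_s$, $0\le s\le1$, compactly supported in the interior of $Q$, such that $\Psi_0$ is the identity and $\Psi_1$ maps a round circle centered on the $y$-axis onto $\gamma$.

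Choose $0=s_0<\dots<s_m=1$ with $m$ even. Let $\mathcal F_i$ be the image under $\Psi_{s_i}$ of the foliation by horizontal lines if $i$ is even, and by vertical lines if $i$ is odd. If the partition is fine enough, $\mathcal F_i$ and $\mathcal F_{i+1}$ are everywhere transversal. Fix closed rectangles $D\supset Q_0\supset\dots\supset Q_m=Q$ with sides parallel to the axes, each in the interior of the previous one.

\begin{prop}\label{foliation}
For $0\le i\le m$ and all $\eta,\Lambda>0$ there is a band of size greater than $\Lambda$ such that $Q_i$ lies in the interior of $\mathcal A(0)$, and the leaves at time $0$ make an angle less than $\eta$ with $\mathcal F_i$ at every point of $Q_i$.
\end{prop}

\begin{proof}
For $i=0$ take $y_1<y_2<y_3$ in $J$ with $y_1$ below $Q_0$ and $y_2$ above it. Take a very old Angenent oval asymptotic to the lines $y=y_1$ and $y=y_3$, and dilate it about $(0,y_2)$ by the factors in $[\mu,1]$, where $\mu>0$ is so small that $y_2-\mu(y_2-y_1)$ is above $Q_0$. These curves generate a band. As the age of the oval tends to infinity, the size tends to infinity and the leaves converge locally smoothly to pairs of static horizontal lines. This proves the case $i=0$.

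Assume the statement for $i$. Say $i$ is even; otherwise exchange the words horizontal and vertical in the next paragraph. Take a band for $\mathcal F_i$ with a very small angle and of size greater than $3(\Lambda+6\pi)$.

The leaves of $\mathcal F_{i+1}$ fill $Q_i$ by arcs $c_x$, $x\in[x_-,x_+]$, running from the bottom side to the top side. They are transversal to the leaves of the band at time $0$, so $z$ is strictly monotone along them. In the parts of $Q_i$ below and above $Q_{i+1}$ the foliation $\mathcal F_i$ is horizontal. So in each of these parts some leaf of the band runs from the left side to the right side, and meets every $c_x$. Restrict the band to the interval of levels between these two leaves, and call this interval $I$. Then $c_x$ contains a graph $X_0\{\xi=f^x(z),\ z\in I\}$. These graphs are disjoint, and they fill a strip containing $Q_{i+1}$ in its interior. Choose $I'$, and $I_2$ in the interior of $I'$, so that the levels of the points of $Q_{i+1}$ lie in the interior of $I_2$.

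Now consider the graphs $X_{-1}\{\xi=f^x(z)\}$ at time $-1$. In the remaining part of $\mathcal A(-1)$ choose a second family of disjoint graphs over $I$, indexed by $x$ in the opposite order. Join corresponding endpoints by a family of disjoint arcs inside the innermost leaf, and by another such family in $D$ outside the outermost leaf. This can be done so as to give a smooth foliation of an annulus by Jordan curves $\gamma^x$, each crossing every leaf. We choose the inner arcs to leave at least a third of the area of the inner disc on either side. The part of $D$ outside the outermost leaf is connected and has infinite area, so we can choose the outer arcs to cut off area greater than $\Lambda+6\pi$. Then all bigons formed by a curve $\gamma^x$ and a leaf have area greater than $\Lambda+6\pi$. The same is true of the curves $\tau_j(\gamma^x)$.

Let $\gamma^x_t$ be the CSF with $\gamma^x_{-1}=\tau_j(\gamma^x)$. It exists on $[-1,2]$, and by Lemma \ref{bigon} it crosses every leaf for $t\le1$. The first graph therefore evolves as a solution $u^x$ of \eqref{eq} on $I'\times[-1,1]$, with initial data \eqref{init} for $f=f^x$. By Proposition \ref{C1} we can choose $t_1$ as small as we like, and then $j$, so that $u^x(\cdot,t_1)$ is as close as we like to $f^x$ in $C^1(I_2)$, uniformly in $x$. Also $X_{t_1}\to X_0$ smoothly as $t_1\to0$. By the intermediate value theorem in $x$, every point of $Q_{i+1}$ then lies on $\gamma^x_{t_1}$ for some $x\in(x_-,x_+)$, and the angle with $\mathcal F_{i+1}$ there is less than $\eta$. The solutions $\gamma^x_{t+t_1}$, $-1\le t\le1$, form the required band.
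\end{proof}

Two Jordan curves are \emph{uniformly $\epsilon$-close} if they have parametrizations by $S^1$ which differ by at most $\epsilon$ everywhere.

\begin{prop}\label{closing}
Let $K\subset D$ be compact and $\epsilon>0$. There is a CSF of Jordan curves $\Gamma_t\subset D$, $-1\le t\le t_1$, with $t_1>0$, such that $K\subset\Conv(\Gamma_{-1})$ and $\Gamma_{t_1}$ is uniformly $\epsilon$-close to $\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: the target.} Write the circle $\Psi_1^{-1}(\gamma)$ as $\{|x|=e_0(y)\}$, extend $e_0$ by zero to a slightly larger interval, and approximate it uniformly by a smooth function $e>0$. The two arcs $\Psi_1\{x=\pm e(y)\}$ are disjoint and transversal to $\mathcal F_m$. Take a band from Proposition \ref{foliation} with $i=m$, of size greater than $20\pi$ and with a very small angle. The two arcs, together with the leaves through the images of the top and bottom points of the circle, bound a quadrilateral
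\[
R=X_0\{f^-(z)\le\xi\le f^+(z),\ a\le z\le b\},\qquad 0<f^+-f^-<1 .
\]
If $e-e_0$ and then the angle are small enough, $\partial R$ is uniformly $\epsilon/4$-close to $\gamma$, and its two sides on leaves have length less than $\epsilon/4$. Put $g=f^+-f^-$. Shrink $I$ to an interval slightly larger than $[a,b]$, on which $f^\pm$ are defined and $0<g<1$, with $\int_{I\setminus[a,b]}g<1$. Let $\rho,\delta>0$ be small, with $g+2\delta<1$, and let $I'=[a-2\rho,b+2\rho]$.

\emph{Step 2: the initial curve and a barrier.} Attach a lobe to each end of the strip $X_{-1}\{f^-<\xi<f^+,\ z\in I\}$, one inside the innermost leaf and one outside the outermost leaf, to obtain a smooth Jordan domain $\Omega$ with closure in $D$. Choose the areas of the lobes so that the parts of $\Omega$ outside and inside $\sigma^z_{-1}$ have areas
\[
\pi+\int_z^bg\qquad\text{and}\qquad\pi+\int_a^zg
\]
respectively. We let the outer lobe contain the corners of a rectangle in $D$ whose interior contains $K$ and $\mathcal A(-1)$. Choose also a smooth Jordan domain $\Omega^*\supset\overline\Omega$ which meets $\mathcal A(-1)$ in $X_{-1}\{f^--\delta<\xi<f^++\delta\}$, and whose bigons with every leaf have area greater than $4\pi$.

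Let $\Omega_t\subset\Omega^*_t$ be the domains bounded by the solutions to the CSF which start from $\tau_j(\partial\Omega)$ and $\tau_j(\partial\Omega^*)$ at $t=-1$. Put $\Gamma_t=\partial\Omega_t$. Then $K\subset\Conv(\Gamma_{-1})$, and $\Gamma_t$ exists for $t<|R|/2\pi$. The curve $\partial\Omega^*_t$ crosses every leaf for $t\le1$. Let $A(z,t)$ and $B(z,t)$ be the areas of the parts of $\Omega_t$ outside and inside $\sigma^z_t$. They are continuous, and monotone in $z$ and in $t$. The third bigon contains the corresponding bigon of $\Omega^*_t$. So, by Lemma \ref{bigon}, $\Gamma_t$ crosses $\sigma^z_t$ exactly when $A(z,t)$ and $B(z,t)$ are both positive.

\emph{Step 3: area estimates.} Where $\Gamma_t$ crosses the leaves, it consists of two graphs $u^-<u^+$, with associated functions $\alpha^\pm$ and $W^\pm$. The outer bigon has interior angles $\frac\pi2+\alpha^+$ and $\frac\pi2-\alpha^-$. By Lemma \ref{bigon}, for $z\in I'$,
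\[
A=-\pi t+\int_z^bg-(W^+-W^-),\qquad B=-\pi t+\int_a^zg+(W^+-W^-).
\]
Let $z\in[a-\rho,b+\rho]$ be a low level, let $t\le0$, and suppose that before time $t$ the curve crosses all leaves within $2\pi/j$ of level $z$. Lemma \ref{freeze} gives $|W^+-W^-|\le C/j$ at $(z,t)$, so
\begin{equation}\label{AB}
\Big|A(z,t)-\pi|t|-\int_z^bg\Big|\le\frac Cj,\qquad
\Big|B(z,t)-\pi|t|-\int_a^zg\Big|\le\frac Cj .
\end{equation}
Applying the same estimate to the two graphs of $\partial\Omega^*_t$ and using $W_z=u-f$, we find for low levels $z_1<z_2$ in $[a-\rho,b+\rho]$ and $t\le0$ that
\begin{equation}\label{layer}
\big|\Omega^*_t\cap\{z_1\le z\le z_2\}\big|\le z_2-z_1+C/j .
\end{equation}

\emph{Claim: for large $j$, the curve $\Gamma_t$ crosses all leaves with $a+\rho\le z\le b-\rho$ for all $t\le0$.} Otherwise, at the first time $t_0\le0$ when this fails, $A(b-\rho,t_0)=0$ or $B(a+\rho,t_0)=0$. Consider the first case; the second is the same. Choose low levels $z_1\le b-\rho-2\pi/j$ and $z_2\ge b-\rho$ with $z_2-z_1\le8\pi/j$. Then \eqref{AB} gives $A(z_1,t_0)\ge\int_{b-\rho}^bg-C/j$, while \eqref{layer} gives $A(z_1,t_0)\le C/j$. This is a contradiction for large $j$, and the claim is proved.

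Next, $A(b+\rho,0)=0$ for large $j$. If not, the claim and monotonicity show that $\Gamma_t$ crosses all leaves with $a+\rho\le z\le b+\rho$ for $t\le0$. Then \eqref{AB}, at a low level $z$ near $b+\rho/2$, gives $A(z,0)<0$, which is absurd. Likewise $B(a-\rho,0)=0$. Hence $\Gamma_t$ lies between the levels $a-\rho$ and $b+\rho$ for $t\ge0$.

\emph{Step 4: conclusion.} By the claim and \eqref{AB}, the areas $A(b-2\rho,0)$ and $B(a+2\rho,0)$ have a positive lower bound independent of large $j$. By Lemma \ref{bigon}, $\Gamma_t$ therefore crosses all leaves with $a+2\rho\le z\le b-2\rho$ up to a positive time independent of $j$. Apply Proposition \ref{C1} to the graphs of $\Gamma_t$ and of $\partial\Omega^*_t$. For small $t_1$ and large $j$ we obtain
\[
|u^\pm(\cdot,t_1)-f^\pm|<\delta\quad\text{on }[a+3\rho,b-3\rho]
\]
and
\[
\Gamma_{t_1}\subset X_{t_1}\{f^--2\delta<\xi<f^++2\delta,\ a-\rho\le z\le b+\rho\}.
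\]
Apart from these two graphs, $\Gamma_{t_1}$ consists of two arcs, lying in $\{|z-a|\le3\rho\}$ and $\{|z-b|\le3\rho\}$. If $\rho$, $\delta$ and $t_1$ are small, these arcs lie within $\epsilon/4$ of the two short sides of $R$. So $\Gamma_{t_1}$ is uniformly $3\epsilon/4$-close to $\partial R$.
\end{proof}

The following consequence of Lauer's length estimate improves uniform convergence to smooth convergence.

\begin{lem}\label{smooth1}
If smooth Jordan curves $\gamma^k$ converge uniformly to $\gamma$, then their flows satisfy $\gamma^k_t\to\gamma_t$ smoothly for every small $t>0$.
\end{lem}

\begin{proof}
Use the flows of curves parallel to $\gamma$ as barriers. They show that for $s\le t$ the curve $\gamma^k_s$ lies in a tubular neighborhood of $\gamma_s$ of width tending to zero, and separates its two boundary curves. By \cite[Corollary 1.6]{L}, the flows of a uniformly convergent sequence of smooth Jordan curves have bounded length at each positive time. Since length decreases at the rate $\int\kappa^2$, there are times $t_k\in[t/4,t/2]$ at which $\int\kappa^2$ is bounded. Along a subsequence, $t_k\to t_\infty$ and the constant speed parametrizations of $\gamma^k_{t_k}$ converge in $C^1$ to an immersion with image in $\gamma_{t_\infty}$. This immersion is a covering map, of degree $\pm1$ because the curves are embedded and separate. So $\gamma^k_{t_k}$ is a normal graph over $\gamma_{t_\infty}$ whose $C^1$ norm tends to zero, and the interior estimates of \cite{EH} give smooth convergence at time $t$. The argument applies to every subsequence.
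\end{proof}

\section{Stacks of pancakes}\label{sec:stack}
Let $n\ge2$ and $r=|x|$. We use the following results of Altschuler, Angenent and Giga \cite[Theorems 1.1, 1.2, 4.1 and 4.3]{AAG}. A smooth MCF starting in $\mathcal S$ stays in $\mathcal S$, and its profile solves
\begin{equation}\label{rot}
u_t=\frac{u_{yy}}{1+u_y^2}-\frac{n-1}u .
\end{equation}
The number of critical points of $u$ does not increase. The number of intersections of the profile curve with that of another rotationally symmetric solution, such as a cylinder or a catenoid, does not increase and drops at each tangency. Finally, $|u_y|$ is bounded in terms of $\sup u(\cdot,0)$ and positive lower bounds for $t$ and $u$.

If all critical values of $u$ are at least $c>0$, the part of the hypersurface in $\{r<c\}$ consists of two graphs over a disc, to which the interior gradient estimate of \cite{ES} applies. Together with \cite{EH}, these facts give the following criterion.
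\begin{itemize}
\item[$(*)$] As long as all critical values of $u$ are at least $c$, the flow continues smoothly. Its curvature and all derivatives of curvature are bounded in terms of $c$, the initial diameter and a positive lower bound for the elapsed time.
\end{itemize}

We also use \emph{blunt} hypersurfaces. These are smooth boundaries of sets $\{r\le u(y),\ a\le y\le b\}$, where $u$ is continuous and positive on $[a,b]$ and smooth on $(a,b)$, so that there is a flat disc at each end. By the strong maximum principle their flows lie in $\mathcal S$ for small positive times.

\begin{lem}\label{smooth2}
Let $M=\partial E$ and $M^k=\partial E^k$ be blunt or in $\mathcal S$, with the compact sets $E^k$ uniformly bounded. Suppose that there are $c>0$ and $\epsilon_k\to0$ such that
\begin{enumerate}
\item all critical values of the profile of $M^k$ are at least $c$;
\item $E^k$ contains all points of $E$ at distance at least $\epsilon_k$ from $M$;
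\item $E^k$ lies within distance $\epsilon_k$ of $E\cup\{r=0\}$.
\end{enumerate}
Then for every small $t>0$ the flows of $M^k$ are smooth up to time $t$ for large $k$, and $M^k_t\to M_t$ smoothly.
\end{lem}

\begin{proof}
Decrease $c$ so that $E^k$ contains a ball of radius $2c$ centered on the axis. A cylinder of radius less than $c$ meets the profile curve of $M^k$ exactly twice. Suppose that the profile had a critical value less than $c/2$ at a time $t\le c^2/4n$. It would then be tangent to the evolution of such a cylinder, and would lie inside that cylinder afterwards. This is impossible, because it encloses the evolution of the ball. So $(*)$ gives existence and uniform estimates on $(0,c^2/4n]$.

Let $[a,b]$ be the range of $y$ on $M$, and let $\eta>0$ be small. For large $k$, Angenent's shrinking tori \cite{A92} of diameter $\eta$, centered on the axis at heights $a-\eta$ and $b+\eta$, are disjoint from $E^k$. They collapse to their centers at a time $t=c_n\eta^2$, at which therefore $M^k_t\subset\{a-\eta\le y\le b+\eta\}$. Comparison with spheres now shows that at this time $M^k_t$ lies in the $C\eta$-neighborhood of $M$ and separates its two boundary components. Using the flows of hypersurfaces parallel to $M$ as barriers and letting $\eta\to0$, we get $M^k_t\to M_t$ in the Hausdorff distance for small $t>0$. The uniform estimates for the profiles, and for the two graphs near the axis, make the convergence smooth.
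\end{proof}

We need an explicit inner barrier, modelled on the pancake of \cite{BLT}.

\begin{lem}\label{pancake}
Let $G(r)=r-n\log(1+r/n)$, and let $R(t)>0$ solve $R'=-1-n/(R+n)$. The boundary of the compact convex set
\[
P(t)=\{0<y<\pi,\ G(r)\le R(t)+\log\sin y\}
\]
is of class $C^2$ and moves inwards with speed at least its mean curvature $H$.
\end{lem}

\begin{proof}
Let $\phi=R+\log\sin y-G$, $h=G'=r/(r+n)$ and $\vartheta=h^2/(h^2+\cot^2y)$. A direct computation gives
\[
H|\nabla\phi|=(1-\vartheta)\Big(h^2+h'+\frac{n-1}{r+n}\Big)+\vartheta\Big(1+\frac{n-1}{r+n}\Big).
\]
The first bracket equals $(r^2+(n-1)r+n^2)/(r+n)^2\le1$. On $\{\phi=0\}$ we have $\vartheta\le\sin^2y=e^{2(G-R)}$ and $0\le G\le\min\{r,R\}$. Since $e^{2G}/(G+n)$ is increasing in $G$,
\[
H|\nabla\phi|\le1+e^{2(G-R)}\frac n{G+n}\le1+\frac n{R+n}=-\phi_t.\qedhere
\]
\end{proof}

\begin{prop}\label{stack}
Let $M$ be blunt, with profile $f$ on $[a,b]$. For large $N$ there are smooth flows in $\mathcal S$, defined on $[-1,t_N]$ with $t_N>0$ and contained in $\{a<y<b\}$, with the following properties. Their final slices satisfy the hypotheses of Lemma \ref{smooth2} for $M$ as $N\to\infty$. Each compact subset of $\{a<y<b\}$ lies in the convex hull of the initial slice when $N$ is large.
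\end{prop}

\begin{proof}
Assume $a=0$ and rescale parabolically by $\lambda=N\pi/b$. We construct the rescaled flow on $[-\lambda^2,\sqrt\lambda]$. Below, $\lambda$ is large and $C$ denotes constants depending only on $n$ and $f$.

\emph{Step 1: initial data.} For $1\le k\le N$ let $r_k=\lambda f\big((k-\frac12)\pi/\lambda\big)$, so that $\lambda/C\le r_k\le C\lambda$. Let $P_k(t)$ be the barrier of Lemma \ref{pancake} with $R_k(0)=r_k$, translated into the slab $(k-1)\pi<y<k\pi$. Then
\[
R_k(t)=r_k-t+O(\log\lambda)\qquad\text{for }-\lambda^2\le t\le\sqrt\lambda .
\]
Choose a smooth, uniformly convex body of revolution $\widehat P_k\supset P_k(-\lambda^2)$ in the same open slab, symmetric about its middle plane and contained in $\{r\le r_k+\lambda^2+C\log\lambda\}$.

For $1\le k<N$ let $I_k=[k\pi-\frac\pi2,k\pi+\frac\pi2]$. Choose two smooth positive functions $v^0_k,v^1_k$ on $I_k$ with the following properties. They lie above the profiles of $\widehat P_k$ and $\widehat P_{k+1}$, agree with these where these exceed $5$, and are at most $6$ elsewhere. Their only critical point in the interior of $I_k$ is a nondegenerate minimum at $k\pi$. Moreover $v^1_k(k\pi)=3$, while $v^0_k$ lies below the profile of a catenoid centered at $y=k\pi$ with waist less than $1$. The last requirement can be met because the part of a catenoid in a bounded range of $r$ collapses to a plane as its waist tends to zero, and so fits into the gap between $\widehat P_k$ and $\widehat P_{k+1}$.

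For $s\in[0,1]^{N-1}$ take the profile equal to $(1-s_k)v^0_k+s_kv^1_k$ on each $I_k$, and equal to the profiles of $\widehat P_1$ and $\widehat P_N$ at the two ends. It has $2N-1$ critical points. Let $u=u^s$ be the solution with this initial profile at $t=-\lambda^2$, considered while it is smooth and $t\le\sqrt\lambda$. Put $m_k(t)=\min_{I_k}u(\cdot,t)$. By Lemma \ref{pancake} and $G(r)\le r$,
\begin{equation}\label{lower}
u(y,t)\ge R_k(t)+\log|\sin y|\qquad\text{for }(k-1)\pi<y<k\pi
\end{equation}
wherever the right side is positive.

For $y_0<\pi/2$, the inequality $u(y,t)\le u(2y_0-y,t)$ for $y\le y_0$ holds initially and is preserved by the maximum principle. The Hopf lemma then gives $u_y>0$ for $y<\pi/2$. Similarly $u_y<0$ for $y>N\pi-\pi/2$. So all critical values are at least $\min_km_k$, and by $(*)$ the flow is smooth as long as $\min_km_k$ stays away from zero.

\emph{Step 2: wide necks open.} Let $\varrho_k=\min\{r_k,r_{k+1}\}-2\sqrt\lambda$. We claim that if $m_k(t_0)\ge2$, then for $t\ge t_0$
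\begin{equation}\label{open}
m_k(t)\ge\ell(t):=\min\Big\{m_k(t_0)-\frac1\lambda+\frac\lambda3(t-t_0),\ \varrho_k\Big\}.
\end{equation}
By \eqref{lower}, $u\ge\varrho_k+1$ on the part of $I_k$ where $|y-k\pi|\ge1/\lambda$. On $|y-k\pi|\le1/\lambda$ the function $\ell(t)+\lambda(y-k\pi)^2$ is a subsolution of \eqref{rot}, since $\ell\ge1$ and $2\lambda/5-(n-1)\ge\lambda/3$. It lies below $u$ on the parabolic boundary, which proves \eqref{open}.

\emph{Step 3: thin necks do not recover.} The initial profiles form a compact family, smooth and positive on each $I_k$. So there is $a_0\in(0,1)$, depending on $\lambda$ and smaller than all initial values of the $m_k$, with the following property: each catenoid of waist at most $a_0$, centered at a height within $1/\lambda$ of some $k\pi$, meets each initial profile exactly twice, transversally.

Suppose that $m_k(t_0)\le a_0$, and let the minimum be attained at $y_0$; by \eqref{lower}, $|y_0-k\pi|\le1/\lambda$. The static catenoid of waist $m_k(t_0)$ centered at $y_0$ is tangent to the profile at time $t_0$. Afterwards there is at most one intersection, so $u$ lies below the profile of the catenoid, and strictly so by the strong maximum principle. Hence
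\begin{equation}\label{close}
m_k(t_0)\le a_0\quad\Longrightarrow\quad m_k(t)<m_k(t_0)\ \text{ for }t>t_0 .
\end{equation}

\emph{Step 4: tuning the necks.} Let $T(s)$ be the first time $t\le0$ at which $\min_km_k=a_0/2$, and let $T(s)=0$ if there is none. The flow is smooth slightly beyond $T(s)$. By \eqref{close} and continuous dependence on initial data, $T$ is continuous. So the functions $F_k(s)=m_k(T(s))$ are continuous on $[0,1]^{N-1}$. If $s_k=0$, comparison with the catenoid of Step 1 gives $F_k<1$. If $s_k=1$, then \eqref{open} gives $F_k>2$. By the Poincar\'e--Miranda theorem there is an $s$ with $F_k(s)=2$ for every $k$. Fix this $s$. Then $T(s)=0$, and \eqref{open} gives, for all $k$,
\begin{equation}\label{tuned}
m_k(t)<3\ \text{ for }t\le0,\qquad m_k(t)\ge1\ \text{ for }t\ge0,\qquad m_k(\sqrt\lambda)\ge\varrho_k .
\end{equation}
In particular the flow is smooth up to time $\sqrt\lambda$.

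\emph{Step 5: the upper bound.} For $t\le0$, \eqref{lower} and \eqref{tuned} show that $u$ has a local minimum inside each $I_k$, and hence also $N$ local maxima. There can be no further critical points. So the minimum on $I_k$ is attained at a unique point $y_k(t)$, which is continuous in $t$. By \eqref{lower}, $|y_k(t)-k\pi|\le\lambda^{-2}$. Let $y_0(t)$ and $y_N(t)$ be the heights of the two poles.

Put $\beta=\pi/(\pi+4\lambda^{-2})$. On $[y_{k-1}(t),y_k(t)]$ consider the Grim Reaper
\[
\bar u=r_k+C_1\log\lambda-\beta t+\beta^{-1}\log\cos\big(\beta(y-(k-\tfrac12)\pi)\big),
\]
which is a supersolution of \eqref{rot}. The cosine is at least $\lambda^{-2}/2$ there, and $\beta\lambda^2\ge\lambda^2-2$. So for a fixed large $C_1$ we have $\bar u\ge u$ at $t=-\lambda^2$, and $\bar u>3>u$ at the endpoints for $t\le0$. Therefore $u(\cdot,0)\le r_k+C_1\log\lambda$ on $[y_{k-1}(0),y_k(0)]$.

Write $M=\partial E$. Since $f$ is uniformly continuous, the body at time $0$ lies within distance $o(\lambda)$ of $\lambda E$. By comparison with spheres, the same is true at time $\sqrt\lambda$. At that time \eqref{tuned} gives $u(y)\ge\lambda f(y/\lambda)-o(\lambda)$ on $[\frac\pi2,N\pi-\frac\pi2]$, and all critical values are at least $\lambda/C$. After scaling back, these are the hypotheses of Lemma \ref{smooth2}. Finally, by \eqref{lower}, the convex hull of the initial slice contains, after scaling back, the cylinder of radius $\lambda$ over $[\pi/2\lambda,\,b-\pi/2\lambda]$.
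\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
We first combine the previous sections into a single backward step.

\begin{prop}\label{step}
Let $n\ge1$, let $M\in\mathcal S$ lie in $D$, let $\mathcal U$ be an open $C^\infty$ neighborhood of $M$, and let $K\subset D$ be compact. There is a smooth MCF in $\mathcal S$, contained in $D$ and defined on a compact time interval of length at least $1$, whose final slice lies in $\mathcal U$ and whose initial slice has convex hull containing $K$.
\end{prop}

\begin{proof}
Fix a small $t>0$ such that the flow of $M$ satisfies $M_t\in\mathcal U$. If $n=1$, take the flows of Proposition \ref{closing} with $\epsilon\to0$ and continue them for a further time $t$. By Lemma \ref{smooth1} they eventually end in $\mathcal U$.

Let $n\ge2$. Choose $[a,b]\subset J$ whose interior contains the range of $y$ on $M\cup K$. Attach to the two poles of $M$ thin spikes with strictly monotone profiles and flat tips, reaching the heights $a$ and $b$. This gives blunt hypersurfaces $M^k$ whose profiles have the same critical values as that of $M$, and converge uniformly to that profile extended by zero. By Lemma \ref{smooth2}, if $t$ was chosen small enough, we can fix $k$ with $M^k_t\in\mathcal U$. Now apply Proposition \ref{stack} to $M^k$, and continue the resulting flows for a further time $t$. By Lemma \ref{smooth2} and continuous dependence on initial data, for large $N$ they remain smooth and their final slices converge smoothly to $M^k_t$. So one of them has all the required properties.
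\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\mathcal U$ is open. Let $K_1\subset K_2\subset\cdots$ be compact sets with union $D$. We construct times $T_k\ge k$ and parametrized solutions $F_k:S^n\times[-T_k,0]\to\R^{n+1}$ of $\partial_tF=\vec H$, with slices in $\mathcal S$, such that
\begin{enumerate}
\item each $F_k(\cdot,t)$ is an embedding into $D$;
\item $F_k(S^n,0)\in\mathcal U$;
\item $K_k$ lies in the interior of $\Conv F_k(S^n,-T_k)$.
\end{enumerate}
Proposition \ref{step} provides $F_1$. Suppose that $F_k$ is given. The three conditions are open, so they hold for all smooth maps within some distance $\epsilon_k\le1$ of $F_k$ in $C^{l_k}(S^n\times[-T_k,0])$. We take the integers $l_k$ strictly increasing.

Apply Proposition \ref{step} to $F_k(S^n,-T_k)$ and a compact neighborhood of $K_{k+1}$ in $D$. This gives a flow on an interval $[-T_{k+1},-T_k]$, with $T_{k+1}\ge T_k+1$, whose final slice is as close as we like to $F_k(S^n,-T_k)$. Parametrize that slice as a normal graph over $F_k(\cdot,-T_k)$. By continuous dependence on initial data, we can arrange that the flow continues smoothly up to time $0$ and defines a solution $F_{k+1}$ with
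\[
\|F_{k+1}-F_k\|_{C^{l_k}(S^n\times[-T_k,0])}<2^{-k-1}\min\{\epsilon_1,\dots,\epsilon_k\}.
\]
It satisfies (1)--(3), which completes the induction.

The maps $F_k$ converge smoothly on compact time intervals to a solution $F$ on $S^n\times(-\infty,0]$. On $[-T_k,0]$ this solution is within $\epsilon_k$ of $F_k$ in $C^{l_k}$, so it satisfies (1)--(3) for every $k$. Thus $M_t=F(S^n,t)$ is embedded in the convex set $D$, we have $M_0\in\mathcal U$, and $\bigcup_t\Conv(M_t)$ contains every $K_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (2), apply Theorem \ref{main} with $D$ a slab and $M$ nonconvex. For (1), let $D$ be a halfspace and $M$ an ellipsoid of revolution. If $\mathcal U$ is small, $M_0$ is uniformly convex, so the solution continues until it shrinks to a round point \cite{GH,Hu}. By Wang's theorem \cite{W} it is not convex at very negative times. Hence the ratio of circumradius to inradius has a finite supremum over its convex slices. This supremum is unchanged by isometries, parabolic rescalings and time translations, and it can be made arbitrarily large by the choice of $M$.
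\end{proof}

\end{document}
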